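\documentclass[a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\Ext}{\mathrm{Ext}}
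\newcommand{\End}{\mathrm{End}}
\newcommand{\Tot}{\mathrm{Tot}}

\title[Annihilators of finite spectra]{Annihilators of finite spectra, the $e$-invariant, and Hopf invariant one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which elements $\alpha$ of positive degree in the $p$-local stable homotopy groups of spheres act as zero on some non-zero finite spectrum, and which chromatic types occur. There is such a spectrum of type $0$ exactly when the complex $e$-invariant of $\alpha$ vanishes. There is one of type $1$ exactly when $\alpha$ does not have Hopf invariant one. The elements of Hopf invariant one annihilate no non-zero finite spectrum. We also prove that the free $\E_m$-algebra in which $\alpha$ vanishes is descendable if the Adams--Novikov filtration of $\alpha$ exceeds $m$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
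\tableofcontents

\section{Introduction}

Nilpotence theorems describe the maps of spectra which vanish once they are smashed with themselves often enough. The first of these is Nishida's theorem that every element $\alpha \in \pi_n S$ of positive degree is nilpotent \cite{Ni}. Devinatz--Hopkins--Smith extended it to all maps of finite spectra which become trivial after smashing with $\MU$ \cite{DHS}, and this led to the classification of the thick subcategories of finite spectra by chromatic type \cite{HS}.

One can also try to make $\alpha$ vanish without raising it to a power, by smashing it with the identity of a non-zero finite spectrum $F$. This amounts to finding a non-zero finite ring spectrum in which $\alpha$ is zero. In degree $0$ the answer is classical (see \cite{To63}): an odd prime $p$ acts as zero on $S/p$, and $4$ acts as zero on $S/2$, but $2$ acts non-trivially on every non-zero finite $2$-local spectrum. Burklund showed that large powers of $p$ even vanish in highly structured finite ring spectra \cite{Bu}. In positive degrees, it is folklore that the Hopf maps behave like $2$, and the action of other classes has been computed on particular complexes, for example on the Smith--Toda complexes \cite{To71}.

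\medskip

This leaves the question which elements of $\pi_* S$ act as zero on some non-zero finite spectrum, and how small the type of that spectrum can be. The thick subcategory theorem does not decide it, because the spectra on which $\alpha$ acts as zero are not closed under cofibers. We know of no source where the question is formally recorded, and of no earlier answer in positive degrees beyond individual examples. The purpose of this paper is to answer it completely. We work locally at a prime $p$.

\begin{definition*}[Definition \ref{ann_def}]
An element $\alpha \in \pi_n S$ \emph{annihilates} a spectrum $F$ if $\alpha \wedge F \colon \Sigma^n F \to F$ is null. We write $h(\alpha)$ for the least type of a non-zero finite spectrum annihilated by $\alpha$, and $h(\alpha) = \infty$ if there is none.
\end{definition*}

If $\alpha$ annihilates $F$, then it annihilates $F \wedge F'$ for every $F'$. So the types that occur are precisely the integers $h \geq h(\alpha)$. Our main result shows that $h(\alpha)$ takes only three values.

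\begin{theorem*}[Theorem \ref{main}]
Let $\alpha \in \pi_n S$, where $n > 0$. Then
\[
h(\alpha) =
\begin{cases}
0 & \text{if } e(\alpha) = 0, \\
1 & \text{if } e(\alpha) \neq 0 \text{ and } \alpha \text{ does not have Hopf invariant one}, \\
\infty & \text{if } \alpha \text{ has Hopf invariant one}.
\end{cases}
\]
\end{theorem*}

By the solution of the Hopf invariant one problem \cite{Ad, Li}, the last case consists only of the unit multiples of the three Hopf maps for $p=2$, and of $\alpha_1$ for odd $p$. Every other element of positive degree acts as zero on a finite spectrum of type $1$. The first case also has an integral form.

\begin{corollary*}[Corollary \ref{integral}]
An element of positive degree in the (non-localized) stable homotopy groups of spheres vanishes in some finite ring spectrum with non-zero rational homology if and only if its complex $e$-invariant is zero.
\end{corollary*}

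The lower bounds for $h(\alpha)$ are elementary, and the substance of the theorem is the construction of the finite spectra. This takes place in filtered spectra, which we review in \textbf{Section \ref{sec:filtered}}, and rests on two criteria proved in \textbf{Section \ref{sec:criteria}}. Criterion A treats a class of Adams--Novikov filtration at least $2$. Such a class acts on a skeleton of the free ring in which it vanishes through the attaching map of the next cell. For a suitable skeleton, this attaching map misses all nearby cells, and its components on the distant cells lie above a vanishing line. Criterion B applies Criterion A to an Adams--Novikov differential, in order to realize a primitive element by a self-map. In \textbf{Section \ref{sec:theorems}} we use it for the classes with $e(\alpha) \neq 0$, where the primitive element is an Artin--Schreier polynomial.

Several ingredients are borrowed. The finite spectra with vanishing lines of small slope are due to J.~Smith. Passing to high powers in order to remove differentials is the mechanism behind James periodicity and the periodicity theorem of Hopkins--Smith \cite{HS}. Playing the filtration of attaching maps against a vanishing line is a method of Burklund--Hahn--Senger \cite{BHS}. We also use Burklund's $\E_2$-structures on Moore spectra \cite{Bu}. The proof of Theorem \ref{main} does not use the nilpotence theorem.

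\medskip

The same vanishing lines give a result about more highly structured rings. Recall that a ring $R$ is \emph{descendable} if the fiber $I \to S$ of its unit is smash nilpotent (see \cite[Section 3]{Ma}).

\begin{theorem*}[Theorem \ref{descendable}]
Let $m \geq 1$ and let $\alpha \in \pi_n S$, $n>0$, have Adams--Novikov filtration at least $m+1$. Then the free $\E_m$-algebra with a null-homotopy of $\alpha$ is descendable.
\end{theorem*}

\medskip

\noindent \textbf{Conventions and terminology.} Except in Corollary \ref{integral}, all spectra are $p$-local, including $S$, $\MU$, and the finite spectra. A spectrum is \emph{even} if it is finite and has cells only in even dimensions. Rings and algebras are $\E_1$ unless we say otherwise, and $\End(F) = F \wedge DF$. For an $\MU_*\MU$-comodule $M$, we abbreviate $\Ext^{s,u}_{\MU_*\MU}(\MU_*, M)$ to $\Ext^{s,u}(M)$, and similarly for other Hopf algebroids.

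For $\alpha \in \pi_n S$ with $n > 0$, we denote its cofiber by $C\alpha$. The \emph{(complex) $e$-invariant} $e(\alpha) \in \Ext^{1,n+1}(\MU_*)$ is the class of the extension
\[
0 \to \MU_* \to \MU_* C\alpha \to \Sigma^{n+1}\MU_* \to 0.
\]
We say that $\alpha$ has \emph{Hopf invariant one} if the analogous extension in mod $p$ homology does not split over the dual Steenrod algebra.

\section{The Adams--Novikov filtration} \label{sec:filtered}

\subsection{Recollections} A filtered spectrum is a diagram $(\cdots \to X^{w+1} \to X^w \to \cdots)$ indexed by $w \in \Z$. Filtered spectra form a symmetric monoidal $\infty$-category under Day convolution. Following \cite{GIKR}, but using all truncations rather than only the even ones, we consider the lax symmetric monoidal functor
\[
X \mapsto \nu X, \qquad (\nu X)^w = \Tot \, \tau_{\geq w} (X \wedge \MU^{\wedge \bullet + 1}).
\]
Let $\Sf = \nu S$ and let $\C$ be the symmetric monoidal $\infty$-category of $\Sf$-modules in filtered spectra. This is a model for cellular synthetic spectra \cite{Ps}.

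For $X \in \C$, put $\pi_{t,s} X = \pi_t X^{t+s}$. We call $t$ the \emph{stem} and $s$ the \emph{filtration}. The functor $\pi_{t,s}$ is corepresented by a compact invertible object $S^{t,s}$, and $\Sigma S^{t,s} \simeq S^{t+1,s-1}$. The structure maps of $X$ are given by multiplication with an element $\tau \in \pi_{0,-1}\Sf$, so there are exact sequences
\begin{equation} \label{les}
\pi_{t,s+1} X \xrightarrow{\tau} \pi_{t,s} X \to \pi_{t,s}(X/\tau) \xrightarrow{\partial} \pi_{t-1,s+2} X.
\end{equation}
The \emph{realization} $|X| = \mathrm{colim}_{w \to -\infty} X^w$ is symmetric monoidal and preserves colimits. We will use the following standard properties.
\begin{itemize}
\item[(N1)] If $X$ is bounded below, then $|\nu X| \simeq X$, $\lim_w (\nu X)^w \simeq 0$, and $\pi_{t,s}(\nu X/\tau) \cong \Ext^{s,t+s}(\MU_* X)$. The image of $\pi_{t,s}\nu X$ in $\pi_t X$ consists of the elements of Adams--Novikov filtration at least $s$.
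\item[(N2)] We have $\nu(\Sigma^t X) \simeq S^{t,0} \otimes \nu X$, and $\nu$ preserves the cofiber sequences which are short exact in $\MU$-homology. Hence, if $X$ is even, then $\nu X$ is built from finitely many cells $S^{2i,0}$, and $\nu X \otimes \nu X' \simeq \nu(X \wedge X')$ for all $X'$.
\item[(N3)] Write $H(X) = \pi_{*,*}(\nu\MU \otimes X)$ for $X \in \C$. Then $H(\Sf) = \MU_*[\tau]$, with $\MU_*$ in filtration $0$, and $H(X)[\tau^{-1}] \cong (\MU_*|X|)[\tau^{\pm 1}]$. If $X$ is even and $q$ is a power of $p$, the Hurewicz map
\[
\pi_{*,0}(\nu X/(q,\tau)) \to H(\nu X/(q,\tau)) \cong \MU_* X/q
\]
is injective, and its image consists of the primitive elements.
\end{itemize}
The last assertion holds because the associated graded of $\nu X/q$ is the cobar complex of $\MU_* X/q$.

\begin{lemma} \label{sphere}
\begin{enumerate}
\item The group $\pi_{t,s}\Sf$ is finite for $t > 0$.
\item If $\alpha \in \pi_n S$, $n > 0$, and $e(\alpha) = 0$, then $\alpha$ lifts to $\pi_{n,2}\Sf$.
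\end{enumerate}
\end{lemma}
\begin{proof}
The group $\Ext^{s,t+s}(\MU_*)$ is finite for $t>0$ and zero for $s > t$. So the towers $\pi_t(\Sf^w/\Sf^{w'})$ and $\pi_{t+1}(\Sf^w/\Sf^{w'})$, for $w' \to \infty$, consist of finite groups and are eventually constant. Now (1) follows from (N1). For (2), note that $\alpha$ has Adams--Novikov filtration at least $1$, and its class on the $1$-line is $e(\alpha)$ up to sign.
\end{proof}

\subsection{Vanishing lines} The next result is essentially due to J.~Smith (compare \cite[Section 4]{HS} and \cite[Appendix C]{Ra92}). We include a proof of the version that we need.

\begin{proposition} \label{vanishing}
There are arbitrarily small numbers $\varepsilon > 0$ for which there exist a non-zero even spectrum $Y$ and a constant $c$ such that
\[
\pi_{t,s}\,\nu\End(Y) = 0 \quad \text{whenever } s > \varepsilon t + c.
\]
\end{proposition}
\begin{proof}
Let $I = (p, v_1, v_2, \ldots) \subset \BP_*$ and $\PP = \BP_*\BP/I = \F_p[t_1, t_2, \ldots]$. For an even spectrum $X$, the homology $H_*(X;\F_p) = \BP_*X/I$ is a $\PP$-comodule. Fix $r \geq 1$ and consider the finite group scheme
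\[
G = \mathrm{Spec}\; \PP/(t_1^{p^r}, t_2^{p^{r-1}}, \ldots, t_r^p, t_{r+1}, t_{r+2}, \ldots).
\]
The quotient map $\PP \to \mathcal{O}(G)$ is an isomorphism in degrees less than $d = 2(p-1)p^r$.

\smallskip

\noindent \emph{Step 1: There is a non-zero even spectrum $Y$ whose homology is injective over $G$.} Let $W = \Sigma^\infty \mathbb{CP}^{m}$ with $m = p^r$, and let $V = H_*(W;\F_p)$. The matrix coefficients of $V$ generate $\mathcal{O}(G)$. Since $G$ is unipotent of height $r$, it embeds in the $r$-th Frobenius kernel of $SL(V)$.

The Weyl module of $GL(V)$ with highest weight $\lambda = (p^r-1)(m-1, \ldots, 1, 0)$ restricts to the $r$-th Steinberg module of $SL(V)$. It is simple, hence an indecomposable tilting module, and it is injective over the $r$-th Frobenius kernel \cite[II.3.18, II.10.2]{Ja}. So it is injective over $G$. The indecomposable tilting module of a $p$-regular partition of $k$ is a summand of $V^{\otimes k}$ \cite[II.E]{Ja}, and this applies to $\lambda$ because its parts are distinct. The map $\F_p[\Sigma_k] \to \End_{GL(V)}(V^{\otimes k})$ is surjective \cite{CL}. Thus our summand is the image of an idempotent of $\F_p[\Sigma_k]$, which we lift to $\Z_p[\Sigma_k]$.

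The lifted idempotent defines a summand of the $p$-completion of $W^{\wedge k}$ with the desired homology. The odd homotopy groups of even spectra are finite, so by induction on the cells, this summand is the completion of an even spectrum $Y$.

\smallskip

\noindent \emph{Step 2: Vanishing over $\PP$.} Let $N$ be a $\PP$-comodule of finite type which is concentrated in degrees $\geq b$ and injective over $G$. Then $N$ embeds in the injective $\PP$-comodule $\PP \,\square_{\mathcal{O}(G)} N$. This embedding splits over $G$, so its cokernel is again injective over $G$. The cokernel is concentrated in degrees $\geq b + d$. By induction on $s$, we get $\Ext^{s,u}_{\PP}(N) = 0$ for $u < b + ds$.

\smallskip

\noindent \emph{Step 3: Conclusion.} The spectrum $A = \End(Y)$ is even, with cells in dimensions $\geq b$, say. Filter $\BP_* A/p$ by the powers of $I$. The filtration is finite in each degree, and its quotients are tensor products of $H_*(Y;\F_p)$ with other comodules, so Step 2 applies to them. Hence $\Ext^{s,u}(\BP_*A/p) = 0$ for $u < b + ds$. Since $\Ext^{s,u}(\BP_* A) \cong \Ext^{s,u}(\MU_*A)$ is finitely generated over $\Z_{(p)}$, it vanishes in the same range.

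Therefore $\pi_{t,s}(\nu A/\tau) = 0$ for $s > (t-b)/(d-1)$. By (N1) and the Milnor sequence, $\pi_{t,s}\nu A = 0$ for $s - 1 > (t+1-b)/(d-1)$. We take $\varepsilon = 1/(d-1)$, which tends to $0$ as $r$ grows.
\end{proof}

\subsection{Free algebras on pointed objects} \label{subsec:free} Let $\D$ be a presentably monoidal stable $\infty$-category with unit $\one$, and let $\one \to C$ be a map with cofiber $L$. We denote by $T$ the free algebra on the pointed object $C$. It has a multiplicative filtration
\[
\one = T_0 \to C = T_1 \to T_2 \to \cdots \to T
\]
whose associated graded is the tensor algebra $\bigoplus_{j \geq 0} L^{\otimes j}$. To see this, form the free algebra on the pointed object $(\one \to C = C = \cdots)$ in $\mathrm{Fun}(\mathbb{N}, \D)$. The colimit and the associated graded are monoidal functors that preserve colimits, so they preserve free algebras. If $\D$ is symmetric monoidal, the same construction filters the free $\E_m$-algebra on the pointed object $C$, with associated graded the free $\E_m$-algebra on $L$.

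\begin{lemma} \label{attaching}
Suppose that $C$ is the cofiber of a map $z \colon W \to \one$, and let $N \geq 1$. Then $z \otimes T_{N-1}$ factors through the attaching map $\Sigma^{-1}L^{\otimes N} \to T_{N-1}$ of $T_N$.
\end{lemma}
\begin{proof}
The inclusion $T_{N-1} \to T_N$ factors through the multiplication $C \otimes T_{N-1} \to T_N$. So its composite with $z \otimes T_{N-1}$ is null, and its fiber is the attaching map.
\end{proof}

Suppose now that $\D$ is symmetric monoidal. The \emph{center} $\zz \in \D$ of $T$ is the endomorphism object of $T$ as a $T$-bimodule. It is an $\E_2$-algebra, and evaluation at the unit is a map of algebras $\zz \to T$ \cite[5.3.1]{HA}.

\begin{lemma} \label{center}
If $L$ is invertible, there is a fiber sequence $\zz \to T \xrightarrow{\mathrm{ad}} L^{-1} \otimes T$. The map $\mathrm{ad}$ is induced by the difference of left and right multiplication with $C$.
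\end{lemma}
\begin{proof}
The two maps $C \to T \otimes T$ agree on $\one$, so their difference factors through $L$. This gives a sequence of bimodules $T \otimes L \otimes T \to T \otimes T \to T$ with null composite. On associated graded objects it is the standard resolution of a tensor algebra, so it is a cofiber sequence. Now take bimodule maps into $T$.
\end{proof}

\section{Criteria for annihilation} \label{sec:criteria}

\subsection{Classes of filtration two} We will need to work over bases other than $\Sf$, and we first isolate the properties that matter.

\begin{definition} \label{admissible}
An $\E_2$-algebra $Z$ in $\C$ is \emph{admissible} if it satisfies the following conditions:
\begin{itemize}
\item[(Z1)] $\pi_{t,s}Z$ is a torsion group for $t > 0$.
\item[(Z2)] For some constant $c_0$, the object $Z$ is built by extensions and filtered colimits from cells $S^{a,b}$ with $a \geq -c_0$ and $b \leq c_0$.
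\end{itemize}
\end{definition}

The algebra $\Sf$ is admissible by Lemma \ref{sphere}(1). Condition (Z2) implies that $Z \otimes \nu\End(Y)$ has a vanishing line of slope $\varepsilon$ whenever $\nu\End(Y)$ does.

Left $Z$-modules form a monoidal $\infty$-category $(\mathrm{LMod}_Z(\C), \otimes_Z)$. We regard an element $z \in \pi_{k,2}Z$ as a map of modules $S^{k,2} \otimes Z \to Z$, and say that $z$ \emph{annihilates} a module $M$ if $z \otimes_Z M$ is null. Let $T_\bullet$ be the filtered free algebra in $\mathrm{LMod}_Z(\C)$ on the pointed object $Z \to Z/z$. With $\ell = k+1$, we have
\[
T_j/T_{j-1} \simeq S^{j\ell, j} \otimes Z.
\]
The argument below depends on the filtration of these cells growing linearly with their stem.

\begin{lemma}[Criterion A] \label{criterionA}
Let $Z$ be admissible and let $z \in \pi_{k,2}Z$, where $k > 0$. Then there are an integer $N \geq 1$ and a non-zero even spectrum $Y$ such that $z$ annihilates the $Z$-module $T_{N-1} \otimes \nu Y$.
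\end{lemma}
\begin{proof}
Choose $Y$ as in Proposition \ref{vanishing} with $\varepsilon < 1/\ell$, and put $A = \nu \End(Y)$. By (Z2), there is an integer $m \geq 1$ such that
\begin{equation} \label{above}
\pi_{r\ell - 1, r+1}(Z \otimes A) = 0 \quad \text{for all } r \geq m.
\end{equation}

\smallskip

\noindent \emph{Step 1: The nearby cells.} Consider the spectral sequence of the filtered algebra $T_\bullet$ for the functor $\pi_{*,*}$. It is multiplicative, as for any filtered ring spectrum (see, for example, \cite{Du}). The associated graded algebra is the tensor product of $Z$ with the tensor algebra on $S^{\ell,1}$. So the first page is a free $\pi_{*,*}Z$-module on the powers of a class $x$ of bidegree $(\ell, 1)$, and $x$ commutes with $\pi_{*,*}Z$ up to sign. In particular, $x^2$ is central.

Suppose that $N$ is even and that $x^N$ survives to the $r$-th page. Then $d_r(x^N)$ lies in a subquotient of $\pi_{r\ell-1,r+1}Z \cdot x^{N-r}$. Since $r\ell - 1 > 0$, this is a torsion group by (Z1). If $d_r(x^N)$ has order $q$, then
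\[
d_r(x^{Nq}) = q \, x^{N(q-1)} d_r(x^N) = 0.
\]
By induction on $r$, there is $N \geq m$ such that $x^N$ survives to the $m$-th page. This means that $x^N$ lifts to $T_N/T_{N-m}$. Consequently the attaching map
\[
a \in \pi_{N\ell - 1, N+1} T_{N-1}
\]
of the top cell of $T_N$ comes from $\pi_{N\ell-1,N+1}T_{N-m}$.

\smallskip

\noindent \emph{Step 2: The distant cells.} The object $T_{N-m} \otimes A$ has a finite filtration with quotients $S^{(N-r)\ell, N-r} \otimes Z \otimes A$ for $m \leq r \leq N$. In bidegree $(N\ell-1, N+1)$, the homotopy groups of these quotients are the groups in \eqref{above}. Hence $a$ maps to zero in $T_{N-1} \otimes A$.

Now view $a$ as a map of $Z$-modules. Since $\nu Y$ is an $A$-module, $a \otimes \nu Y$ factors as
\[
S^{N\ell-1,N+1} \otimes Z \otimes \nu Y \to T_{N-1} \otimes A \otimes \nu Y \to T_{N-1} \otimes \nu Y,
\]
and the first map is null. The result follows from Lemma \ref{attaching}.
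\end{proof}

\subsection{Realizing cycles by self-maps} The boundary map in \eqref{les} raises filtration by $2$. So Criterion A applies to the obstruction to lifting a class of filtration $0$ from $Z/\tau$ to $Z$.

\begin{lemma}[Criterion B] \label{criterionB}
Let $Z$ be admissible and let $y \in \pi_{d,0}(Z/\tau)$, where $d > 0$ is even. Then there are a $Z$-module $M$ and a map of $Z$-modules $\phi \colon S^{d,0} \otimes M \to M$ with the following properties:
\begin{enumerate}
\item $M$ is built from a finite, non-empty set of cells $S^{a,b} \otimes Z$ with $a$ even.
\item The composite of $\phi$ with $M \to M/\tau$ is $y \otimes_Z M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Criterion A to $z = \partial y \in \pi_{d-1,2}Z$ and put $M = T_{N-1} \otimes \nu Y$. Here $\ell = d$ is even, so (1) follows from (N2). The composite of $y \otimes_Z M \colon S^{d,0} \otimes M \to M/\tau$ with the boundary map of $M/\tau$ is $z \otimes_Z M$ up to a shift. It is therefore null, and $y \otimes_Z M$ lifts to $M$.
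\end{proof}

\section{Annihilation theorems} \label{sec:theorems}

\subsection{Obstructions}

\begin{definition} \label{ann_def}
An element $\alpha \in \pi_n S$ \emph{annihilates} a spectrum $F$ if $\alpha \wedge F$ is null. We write $h(\alpha)$ for the least type of a non-zero finite spectrum annihilated by $\alpha$, and $h(\alpha) = \infty$ if there is none.
\end{definition}

If $F$ is finite, then $\alpha$ annihilates $F$ if and only if it vanishes in the ring $\End(F)$. Conversely, if $\alpha$ vanishes in a ring $R$, then it annihilates every $R$-module. The first part of the next proposition is folklore.

\begin{proposition} \label{obstructions}
Let $\alpha \in \pi_n S$, where $n > 0$, and suppose that $\alpha$ annihilates a non-zero finite spectrum $F$.
\begin{enumerate}
\item The element $\alpha$ does not have Hopf invariant one.
\item If $F$ has type $0$, then $e(\alpha) = 0$.
\end{enumerate}
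\end{proposition}
\begin{proof}
The unit of $A = \End(F)$ extends to a map $C\alpha \to A$.

(1): Let $x \in H_{n+1}(A;\F_p)$ be the image of the top class of $C\alpha$. Its coaction is $\psi(x) = 1 \otimes x + \xi \otimes 1$, where $\xi$ is a primitive element of degree $n+1 \geq 2$ in the dual Steenrod algebra. So $\xi$ is a scalar multiple of some $\xi_1^{p^i}$. Since $H_*(A;\F_p)$ is finite dimensional, $x^{p^j} = 0$ for large $j$, and then $0 = \psi(x)^{p^j} = \xi^{p^j} \otimes 1$. As $1 \neq 0$ in $H_*(A;\F_p)$, we conclude that $\xi = 0$.

(2): Choose $x \in \MU_{n+1}C\alpha$ which maps to the generator of the top cell. Since $C\alpha$ splits rationally, there is $w \in \MU_{n+1} \otimes \Q$ such that $x - w$ is in the image of the rational Hurewicz map. It suffices to show that $w \in \MU_{n+1}$, because then $x - w$ is a primitive element which splits the extension.

The image $u$ of $x - w$ in $\MU_*A \otimes \Q$ comes from an element of positive degree in the finite dimensional algebra $\pi_* A \otimes \Q$, so it is nilpotent. The $\MU_*$-module $\MU_* A$ is finitely generated, so the image of $x$ is a root of a monic polynomial $f$ over $\MU_*$. Thus $f(w+u) = 0$, and $f(w) \cdot 1$ is nilpotent in $\MU_* A \otimes \Q$. This is a non-zero free module over the domain $\MU_* \otimes \Q$, so $f(w) = 0$. Since $\MU_*$ is integrally closed, $w \in \MU_*$.
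\end{proof}

\subsection{Monic primitives} \label{subsec:primitives} Let $\alpha \in \pi_n S$, where $n$ is odd. Let $R$ be the free ring on the pointed spectrum $S \to C\alpha$, with the filtration $R_\bullet$ of Subsection \ref{subsec:free}. Then $\alpha$ vanishes in $R$, each $R_j$ is even, and
\[
\MU_* R = \MU_*[x], \qquad |x| = n+1.
\]

\begin{proposition} \label{primitive}
Suppose that $e(\alpha) \neq 0$ and that $\alpha$ does not have Hopf invariant one. Then $\MU_*R/p$ contains a homogeneous primitive element which is a monic polynomial in $x$ of degree $p$.
\end{proposition}
\begin{proof}
The ring map $\BP \to \MU$ preserves primitive elements, so we may work with $\BP$. Write $d = \eta_R - \eta_L$. The coaction on $\BP_*R = \BP_*[x]$ is $\psi(x) = 1 \otimes x + c \otimes 1$, where the cocycle $c \in \BP_*\BP$ represents $e(\alpha)$. Since $e(\alpha) \neq 0$, we have $n + 1 = 2(p-1)t$ for some $t \geq 1$. It is enough to find $w \in \BP_*/p$ such that
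\begin{equation} \label{AS}
c^p - v_1^{t(p-1)} c \equiv dw \pmod p,
\end{equation}
because then $x^p - v_1^{t(p-1)}x + w$ is primitive modulo $p$. The left side of \eqref{AS} is $\F_p$-linear in $c$, and it is a coboundary if $c$ is one. So the existence of $w$ depends only on the class of $c$ in $\Ext^1(\BP_*)/p$, and the classes for which $w$ exists form a subgroup.

Suppose that $t=1$, or that $p = 2$ and $t \in \{2, 4\}$. Then $\pi_n S$ is generated by an element of Hopf invariant one. So $\alpha$ is divisible by $p$, and there is nothing to prove.

In the remaining cases, write $t = p^i s$ with $s$ prime to $p$. The group $\Ext^{1,n+1}(\BP_*)$ is cyclic. Its order is $2^{i+2}$ if $p=2$ and $t$ is even, and $p^{i+1}$ otherwise (see \cite{MRW} or \cite[Theorem 5.2.6]{Ra86}). It remains to solve \eqref{AS} for a generator. We will use that $\eta_R v_1 = v_1 + pt_1$ and
\[
dv_2 \equiv v_1t_1^p - v_1^p t_1 \pmod p.
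\]

\smallskip

\noindent \emph{Case (a): $p$ is odd or $t$ is odd, and $t \geq 2$.} A generator is represented by $c = d(v_1^t)/p^{i+1} \equiv s v_1^{t-1}t_1 \pmod p$. Then \eqref{AS} holds with $w = s\, v_1^{p(t-1)-1}v_2$.

\smallskip

\noindent \emph{Case (b): $p = 2$ and $t \geq 6$ is even.} We use the Hazewinkel generators, for which $dv_2 = 2t_2 - 5v_1t_1^2 - 3v_1^2t_1 - 4t_1^3$. After inverting $v_1$, this gives
\[
d(v_1^2 - 4v_1^{-1}v_2) \equiv 8 v_1^{-2}\rho \pmod{16}, \qquad \rho = v_1(t_2 + t_1^3) + v_2t_1.
\]
Let $b$ be the sum of the first three terms in the binomial expansion of $(v_1^2 - 4v_1^{-1}v_2)^{t/2}$. It lies in $\BP_*$ because $t \geq 6$, and the other terms are divisible by $2^{i+3}$. Hence
\[
db \equiv 2^{i+2}v_1^{t-4}\rho \pmod{2^{i+3}}.
\]
Since $b$ is not divisible by $2$, the cocycle $c = db/2^{i+2}$ represents a class of order $2^{i+2}$, that is, a generator. It satisfies $c \equiv v_1^{t-4}\rho \pmod 2$.

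From now on we compute modulo $2$, and put $\delta = t_1^2 + v_1t_1$, so that $dv_2 = v_1\delta$. The formula for the right unit \cite[A2.2.6]{Ra86} gives
\[
dv_3 = v_1t_2^2 + v_1^4t_2 + v_2t_1^4 + v_2^2t_1 + v_1^2v_2t_1^2 + v_1^3v_2t_1 + v_1^2t_1^5 + v_1^5t_1^2.
\]
Expanding both sides, we find
\[
\rho^2 + v_1^4\rho + v_1\,dv_3 = (v_2^2\delta + v_1v_2\delta^2 + v_1^2\delta^3) + v_1^4\delta^2 = v_1^{-1}d(v_2^3) + v_1^2\, d(v_2^2).
\]
Multiplying by $v_1^{2t-8}$, we obtain \eqref{AS} with $w = v_1^{2t-9}(v_1^2v_3 + v_2^3 + v_1^3v_2^2)$. This lies in $\BP_*/2$ because $t \geq 6$.
\end{proof}

The next proposition realizes such a polynomial topologically. Criterion B needs an $\E_2$-algebra, so we apply it to the center of $R$.

\begin{proposition} \label{finite_module}
Suppose that $\MU_*R/p$ contains a homogeneous primitive element which is a monic polynomial of positive degree in $x$. Then there is an $R$-module whose underlying spectrum is finite of type $1$.
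\end{proposition}
\begin{proof}
Let $q = p^5$. The Moore spectrum $S/q$ admits the structure of an $\E_2$-algebra \cite{Bu}. Lift the given polynomial to a homogeneous monic polynomial in $\MU_*R$ and take its $p^4$-th power. This gives a primitive monic polynomial $\bar{y} \in \MU_*R/q$, of degree $D > 0$ in $x$ and of even total degree $d = D(n+1)$.

\smallskip

\noindent \emph{Step 1: The algebra $P$.} By (N2), the cofiber of $\Sf \to \nu C\alpha$ is $L = S^{n+1,0}$. Let $\widetilde{R}$ be the free algebra in $\C$ on the pointed object $\nu C\alpha$. Then $|\widetilde{R}| \simeq R$. The canonical maps $\widetilde{R}_j \to \nu R_j$ are equivalences, since they induce equivalences on filtration quotients. Put $P = \widetilde{R} \otimes S/q$. All cells of $\widetilde{R}$ lie in even stems, so
\[
H(\widetilde{R}) = \MU_*[\tau, x], \qquad H(P) = B[x], \quad \text{where } B = (\MU_*/q)[\tau].
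\]
By (N3), the group $\pi_{*,0}(P/\tau)$ embeds in $H(P/\tau) = \MU_*R/q$, and $\bar{y}$ lies in it.

\smallskip

\noindent \emph{Step 2: The algebra $Z$.} Let $\zz$ be the center of $\widetilde{R}$ and put $Z = \zz \otimes S/q$. This is an $\E_2$-algebra with a map of algebras $Z \to P$. Its homotopy groups are killed by $q$, so it satisfies (Z1). By Lemma \ref{center}, there is a fiber sequence
\[
Z \to P \xrightarrow{\mathrm{ad}} S^{-n-1,0} \otimes P.
\]
This shows that $Z$ satisfies (Z2), so $Z$ is admissible.

The map $\mathrm{ad}$ induces the commutator with $x$ on $H(\widetilde{R})$, which is zero. So it is also zero on the quotient $H(P/\tau)$. The class $\mathrm{ad}(\bar{y})$ lies in $\pi_{d+n+1,0}(P/\tau)$, and this group embeds in $H(P/\tau)$. Hence $\mathrm{ad}(\bar{y}) = 0$, and $\bar{y}$ lifts to a class $y \in \pi_{d,0}(Z/\tau)$.

\smallskip

\noindent \emph{Step 3: The module $K$.} Let $\phi \colon S^{d,0} \otimes M \to M$ be given by Criterion B, and let $K$ be the cofiber of $P \otimes_Z \phi$. Then $K$ is a $P$-module, so $|K|$ is an $R$-module. It is bounded below.

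Since the cells of $M$ lie in even stems, $Q = H(P \otimes_Z M)$ is a free $B[x]$-module with a finite basis $b_1, \ldots, b_r$ corresponding to the cells, where $r \geq 1$. Let $f$ be the endomorphism of $Q$ induced by $\phi$. Modulo $\tau$, it is induced by $y \otimes_Z M$. The map $y \otimes_Z M'$ is natural in the $Z$-module $M'$, and for a single cell it induces multiplication by $\bar{y}$. So the matrix of $f$ modulo $\tau$ is triangular, with diagonal entries $\bar{y}$.

Grade $B$ by stem minus filtration. Then $B$ is non-negatively graded with $B_0 = \Z/q$, and $Q$ is a free $B$-module which is bounded below. Let $\mathfrak{m}$ be the homogeneous maximal ideal of $B$. Let $Q' \subset Q$ be the $B$-span of the elements $x^ib_j$ with $i < D$, and consider the map
\[
(f, \mathrm{incl}) \colon Q \oplus Q' \to Q.
\]
Modulo $\mathfrak{m}$, the matrix of $f$ is triangular over $\F_p[x]$ with diagonal entries $x^D$. So the displayed map is an isomorphism modulo $\mathfrak{m}$, and hence an isomorphism by the graded Nakayama lemma. Thus $f$ is injective and $H(K) \cong Q'$ is a free $B$-module of rank $Dr$.

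\smallskip

\noindent \emph{Step 4: Finiteness.} Inverting $\tau$, we see that $\MU_*|K|$ is free of finite positive rank over $\MU_*/q$. Each generator defines a map of $\MU$-modules from a shift of $\MU/q$ to $\MU \wedge |K|$. So $\MU \wedge |K|$ is a finite non-empty sum of shifts of $\MU/q$. It follows that $H_*(|K|;\Z_{(p)})$ is a finite group and that $K(1)_*|K| \neq 0$. Since $|K|$ is bounded below, it is a finite spectrum of type $1$.
\end{proof}

\subsection{The classification}

\begin{theorem} \label{main}
Let $\alpha \in \pi_n S$, where $n > 0$.
\begin{enumerate}
\item If $e(\alpha) = 0$, then $h(\alpha) = 0$.
\item If $e(\alpha) \neq 0$ and $\alpha$ does not have Hopf invariant one, then $h(\alpha) = 1$.
\item If $\alpha$ has Hopf invariant one, then $h(\alpha) = \infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1): By Lemma \ref{sphere}(2), $\alpha$ lifts to a class $z \in \pi_{n,2}\Sf$. Apply Criterion A with $Z = \Sf$ and pass to realizations. This shows that $\alpha$ annihilates the finite spectrum $F = |T_{N-1}| \wedge Y$. The spectrum $|T_{N-1}|$ has one cell in each of the dimensions $0, n+1, \ldots, (N-1)(n+1)$, and $Y$ is non-zero and even. So both have non-zero rational homology, and $F$ has type $0$.

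(2): Since $e(\alpha) \neq 0$, the degree $n$ is odd. By Propositions \ref{primitive} and \ref{finite_module}, there is an $R$-module which is finite of type $1$, and it is annihilated by $\alpha$. By Proposition \ref{obstructions}(2), $h(\alpha) \neq 0$.

(3) is Proposition \ref{obstructions}(1).
\end{proof}

\begin{example}
Every element of positive even degree, and every product of two elements of positive degree, annihilates a finite spectrum of type $0$. For odd $p$, we have $h(\alpha_t) = 1$ for all $t \geq 2$. For $p=2$, all three values occur in the $3$-stem. The $e$-invariant of a generator $\theta$ of $\pi_3 S \cong \Z/8$ has order $4$, so $h(\theta) = \infty$, $h(2\theta) = 1$ and $h(4\theta) = 0$.
\end{example}

In the next statement nothing is localized.

\begin{corollary} \label{integral}
Let $\alpha$ be an element of positive degree in the stable homotopy groups of spheres. Then $\alpha$ vanishes in a finite ring spectrum with non-zero rational homology if and only if $e(\alpha) = 0$.
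\end{corollary}
\begin{proof}
Necessity follows from Proposition \ref{obstructions}(2) at each prime. Conversely, write $\alpha$ as the finite sum of its primary components $\alpha_{(p)}$. By Theorem \ref{main}(1), there are finite spectra $F_p$ with non-zero rational homology such that $\alpha_{(p)} \wedge F_p$ is $p$-locally null. This map has $p$-power order, so it is null. Hence $\alpha$ annihilates the smash product $F$ of the spectra $F_p$, and it vanishes in $\End(F)$.
\end{proof}

\subsection{Highly structured quotients} The free $\E_m$-algebra with a null-homotopy of $\alpha$ is the free $\E_m$-algebra on the pointed spectrum $S \to C\alpha$. Its cells still have linearly growing filtration, provided that the filtration of $\alpha$ exceeds $m$.

\begin{theorem} \label{descendable}
Let $m \geq 1$ and let $\alpha \in \pi_n S$, $n > 0$, have Adams--Novikov filtration at least $m+1$. Then the free $\E_m$-algebra with a null-homotopy of $\alpha$ is descendable.
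\end{theorem}
\begin{proof}
Lift $\alpha$ to $z \in \pi_{n,m+1}\Sf$. Let $E$ be the free $\E_m$-algebra in $\C$ on the pointed object $\Sf \to \Sf/z$, and let $J$ be the fiber of its unit. Then $|E|$ is the algebra in the statement, and $I = |J|$ is the fiber of $S \to |E|$.

Put $L = S^{n+1,m}$. The $j$-th filtration quotient of $E$ is a colimit of copies of $L^{\otimes j}$, indexed by the space of unordered configurations of $j$ points in $\mathbb{R}^m$. This space has the homotopy type of a finite complex of dimension $(m-1)(j-1)$ (see \cite{BZ}). So for $j \geq 1$, the quotient is built from cells
\[
\Sigma^i L^{\otimes j} \simeq S^{j(n+1)+i,\, jm-i}, \qquad 0 \leq i \leq (m-1)(j-1).
\]
These have stem at most $j(n+m)$ and filtration at least $j$. Therefore $J^{\otimes N}$ is built from a sequence of cells $S^{a,b}$, each of which satisfies $a \leq j(n+m)$ and $b \geq j$ for some $j \geq N$.

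Choose $Y$ as in Proposition \ref{vanishing} with $\varepsilon < 1/(n+m)$. For large $N$, all these cells and their suspensions lie above the vanishing line of $\nu\End(Y)$. So every map $J^{\otimes N} \to \nu\End(Y)$ is null. Passing to realizations, the composite $I^{\wedge N} \to S \to \End(Y)$ is null, which means that $(I^{\wedge N} \to S) \wedge Y$ is null.

The finite spectra $X$ such that $(I^{\wedge N} \to S) \wedge X$ is null for some $N$ form a thick subcategory. It contains the type $0$ spectrum $Y$, so it contains $S$ by the thick subcategory theorem \cite{HS}.
\end{proof}

\begin{example}
For $m = 1$ and $p=2$, the filtration hypothesis in Theorem \ref{descendable} cannot be lowered. The element $\eta$ has filtration $1$, and the free ring with a null-homotopy of $\eta$ is Ravenel's spectrum $X(2)$. Its Bousfield class is strictly smaller than that of $S$ \cite[Section 3]{Ra84}, so it is not descendable.
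\end{example}

\end{document}
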